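# The Entropy Threshold for Model Collapse under Iterated Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative models are now trained on corpora that contain the output of their predecessors. When real and synthetic data accumulate, iterated maximum likelihood is known to remain accurate in smooth parametric models, for a number of generations limited by the real sample size. It is also known to collapse in certain irregular models. We locate the boundary in terms of the Hellinger bracketing entropy $H$ of the model class. If $\int_0^1\log(1+H(\rho^2))\,d\rho<\infty$, the error tends to zero with the real sample size, uniformly over infinitely many generations, and the fitted models converge almost surely. Conversely, every entropy bound that violates this condition and is at least $u^{-4}$ admits a class on which maximum likelihood is uniformly consistent, yet its iterates almost surely forget the real data. The positive result needs no smoothness, convexity or identifiability, and it preserves the classical parametric and nonparametric rates. The proof also shows that an average of the predictive distributions is a measure-valued almost supermartingale with summable defects.

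**Keywords:** Almost Supermartingales, Bracketing Entropy, Maximum Likelihood, Model Collapse, Synthetic Data.

## 1 Introduction

A deployed generative model contributes to the training data of its successors. Shumailov et al. (2024) observed that this feedback can degrade later models until they bear little relation to the real data, a phenomenon called *model collapse*. In their main setting, each generation discards the data of the previous one. Gerstgrasser et al. (2024) argued that data are more likely to *accumulate*: every model is fitted to the original sample together with all synthetic data produced so far. The fraction of real data then tends to zero, although no observation is lost. This is the setting studied here.

For estimators with a closed form, accumulation keeps the error bounded. In linear regression, the risk never exceeds $\pi^2/6$ times that of the first fit (Gerstgrasser et al., 2024). Related results cover Gaussian and kernel estimators (Kazdan et al., 2025; Turgeman and Tirer, 2026). Dey and Donoho (2024) extend the factor $\pi^2/6$ to exponential families, letting the real sample size $n$ grow with the number of generations $T$ fixed. Wang et al. (2026) treat convex nonparametric classes when fresh real data arrive at every step, and Wu et al. (2026) study networks of interacting models.

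The closest work is that of Barzilai and Shamir (2025). They consider parametric models with sub-Gaussian scores, bounded second and third log-derivatives and nonsingular information, and prove an error of order $n^{-1/2}$ at generation $T$, provided $n\gtrsim\log^4T$. As Turgeman and Tirer (2026) point out, this does not cover fixed $n$ and $T\to\infty$. Barzilai and Shamir also construct classes on which the maximum likelihood estimator (MLE) is consistent but its iterates collapse. Some assumption beyond consistency is therefore needed, and their work leaves open which one.

A similar loop arises in Bayesian predictive inference, where one also samples repeatedly from a rule updated on its own output (Fong et al., 2023). Battiston and Cappello (2025) showed that such a rule need not be a martingale in order to converge. It is enough to charge each update a defect in total variation and to show that the total charge is finite. They compute these defects from explicit recursions. A general MLE has no such recursion, but the running average of the fitted models has defects of the same kind.

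### 1.1 Preview of Contributions

Section 3 contains the main results. Theorem 1 bounds the total defect, and the error of all generations at once, by the sum of the classical i.i.d. entropy rates at sample sizes $n,2n,4n,\dots$. Theorem 2 turns this into the integral criterion of the abstract. Theorem 3 shows that the criterion is also necessary among entropy conditions.

Section 4 gives examples. In parametric models, we obtain the rate $n^{-1/2}$ with no restriction on the number of generations and no differentiability. In regular models, the $\pi^2/6$ law holds for arbitrarily long horizons. We also cover neural networks trained by warm-started descent, nonparametric classes at their minimax rates, and predictive resampling from an MLE. Section 5 discusses limitations. Proofs are in the Appendix.

**Notation.** $\mathcal P$ is a class of finite-valued probability densities on a Polish space $E$, with respect to a $\sigma$-finite measure $\mu$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $h(p,q)=\|\sqrt p-\sqrt q\|$, so that $\mathrm{TV}\le h\le\sqrt2$. A *$u$-bracket* is a pair of measurable functions $0\le v^-\le v^+$ with $\|v^+-v^-\|\le u$. It contains $q$ if $v^-\le\sqrt q\le v^+$ everywhere. $H(u,\mathcal Q)$ is the logarithm of the least number of $u$-brackets covering $\mathcal Q$. The letter $C$ denotes universal constants.

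## 2 Preliminaries

Subsection 2.1 recalls the almost supermartingale condition. Subsection 2.2 describes the training loop.

### 2.1 Measure-Valued Almost Supermartingales

Random probability measures $(\alpha_t)$, adapted to a filtration $(\mathcal G_t)$, form an *almost supermartingale* with adapted defects $\xi_t\ge0$ if, for all measurable $A$,
$$\mathbb E(\alpha_{t+1}(A)\mid\mathcal G_t)\le\alpha_t(A)+\xi_t\quad\text{a.s.}\tag{1}$$
The scalar notion is due to Robbins and Siegmund (1971). Battiston and Cappello (2025, Theorem 1) prove that predictive distributions satisfying (1) with $\mathbb E\sum_t\xi_t<\infty$ converge weakly a.s. The observations are then *asymptotically exchangeable*, meaning that the shifted sequence converges in distribution to an exchangeable one (Aldous, 1985).

### 2.2 Iterated Training

Fix corpus sizes $0=N_0<N_1=n<N_2<\cdots$. The usual choice is $N_t=tn$. Let $p_0\in\mathcal P$ be the true density. For $t\ge1$, the model $p_t\in\mathcal P$ is a measurable, possibly randomized, function of $X_{1:N_t}$. For $t\ge0$, the observations $X_i$ with $N_t<i\le N_{t+1}$ are conditionally i.i.d. from $p_t$, and for these $i$ we write $f_i=p_t$. Thus $f_i$ is the conditional density of $X_i$ given the past $\mathcal F_{i-1}$. Put $\ell_t(q)=\sum_{i\le N_t}\log q(X_i)$.

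**Definition 1** (Monotone training). Training is *$\gamma$-monotone*, for a constant $\gamma\ge0$, if a.s.
$$\sum_{s=1}^t\{\ell_s(p_s)-\ell_s(p_{s-1})\}\ge-\gamma\quad\text{for all }t\ge1.$$

The MLE is $0$-monotone. So is any descent method started at the previous model, provided the first fit has likelihood at least that of $p_0$ on the real data. With a fixed penalty $J\ge0$, such as weight decay, one can take $\gamma=J(p_0)$.

**Definition 2** (Collapse). $\mathcal P$ *resists collapse* if $\sup_{t\ge1}h(p_t,p_0)\to0$ in probability as $n\to\infty$, uniformly over $p_0\in\mathcal P$, corpus sizes and $0$-monotone training rules.

**Definition 3** (Critical radius). A number $\varepsilon\in[K^{-1/2},1]$ is *admissible* for $(K,\mathcal Q)$ if
$$\int_{\varepsilon^2/4}^{\varepsilon}\sqrt{H(u,\mathcal Q)}\,du\le\sqrt K\,\varepsilon^2 .$$
Let $\varepsilon_K(\mathcal Q)$ be the infimum of the admissible numbers, or $1$ if there are none, and set
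$$S_n(\mathcal Q)=\sum_{j\ge0}\varepsilon_{2^jn}(\mathcal Q).$$

The radius $\varepsilon_K$ is nonincreasing in $K$. Apart from the choice of constants, it is the classical bound on the error of the MLE from $K$ i.i.d. observations (Birgé and Massart, 1993; Wong and Shen, 1995).

## 3 Summable Defects and the Entropy Threshold

We have $\ell_s(p_{s-1})=\ell_{s-1}(p_{s-1})+\sum_{N_{s-1}<i\le N_s}\log f_i(X_i)$. The sum in Definition 1 therefore telescopes, and $\gamma$-monotonicity is equivalent to
$$\sum_{i\le N_t}\log\frac{p_t}{f_i}(X_i)\ge-\gamma\quad\text{for all }t\ge1.\tag{2}$$
For the MLE, this is the "be the leader" inequality of online learning (Kalai and Vempala, 2005). It is useful here because $\prod_if_i(X_i)$ is the *true* joint density of the corpus. The current model thus fits the corpus about as well as the process that generated it. This will force the dispersion
$$\delta_t=\Big(\frac1{N_t}\sum_{i\le N_t}h^2(p_t,f_i)\Big)^{1/2}$$
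to be small.

Let $\bar\alpha_t$ be the measure with density $\bar f_t=N_t^{-1}\sum_{i\le N_t}f_i$, and put $w_t=1-N_t/N_{t+1}$. Then $\bar f_{t+1}-\bar f_t=w_t(p_t-\bar f_t)$, and $\mathrm{TV}(p_t,\bar f_t)\le\delta_t$ by convexity. Hence $(\bar\alpha_t)_{t\ge1}$ satisfies (1), with $\mathcal G_t=\mathcal F_{N_t}$ and defects
$$\xi_t=w_t\delta_t .$$
We set $\xi_0=0$. The first theorem bounds the total defect and transfers the bound to the models themselves.

**Theorem 1.** *Let training be $\gamma$-monotone. Fix $\mathcal Q\subseteq\mathcal P$ and $x>0$, and put*
$$r_j=\varepsilon_{2^jn}(\mathcal Q)+\sqrt{\frac{x+\gamma+j}{2^jn}} .$$
*With probability at least $1-4e^{-x}$, for all $0\le T\le t$ such that $p_1,\dots,p_t\in\mathcal Q$,*
$$\max\Big\{\sum_{s=T}^t\xi_s,\ h(p_t,p_T)\Big\}\le C\sum_{j\ge0:\ 2^jn\ge N_T}r_j .\tag{3}$$
*In particular, with probability at least $1-4e^{-x}$,*
$$\sup_{t\ge1}h(p_t,p_0)\le C\Big(S_n(\mathcal P)+\sqrt{\frac{x+\gamma}{n}}\Big).\tag{4}$$

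Informally, the model moves by at most the current estimation error each time the corpus doubles, however many generations the doubling takes. These movements are summable under a weak entropy condition.

**Theorem 2.** *Suppose that*
$$\int_0^1\log\big(1+H(\rho^2,\mathcal P)\big)\,d\rho<\infty.\tag{5}$$
*Then $S_n(\mathcal P)\to0$, so $\mathcal P$ resists collapse. Moreover, for every $n$ and every $\gamma$-monotone training rule, $\mathbb E\sum_t\xi_t<\infty$, there is a random density $p_\infty$ with $h(p_t,p_\infty)\to0$ a.s., and $(X_i)$ is asymptotically exchangeable.*

Condition (5) involves the double logarithm of the bracketing number. One might expect finite entropy alone to suffice, as it does for i.i.d. consistency. The next theorem shows that it does not, and that (5) is the exact threshold.

Call $\bar H:(0,1]\to[1,\infty)$ an *envelope* if it is nonincreasing and $\bar H(u)\ge u^{-4}$. Imposing this lower bound does not affect the convergence of the integral in (5). A class *obeys* $\bar H$ if $H(u,\mathcal P)\le\bar H(u)$ for all small $u$.

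**Theorem 3.** *Let $\bar H$ be an envelope with $\int_0^1\log\bar H(\rho^2)\,d\rho=\infty$, and let $D\ge1$. There is a class $\mathcal P$ obeying $\bar H$ with the following properties.*

*(a) Under $p\in\mathcal P$, the first coordinate has law $\mathrm N(\theta(p),1)$, where $\theta(p)$ ranges over $[0,D]$.*

*(b) The MLE exists for every sample. On i.i.d. data it is Hellinger consistent, uniformly over $\mathcal P$.*

*(c) For every $p_0\in\mathcal P$, every $n\ge1$ and every measurable choice of maximizers, iterated maximum likelihood with $N_t=tn$ satisfies $\theta(p_t)\to D$ a.s.*

The limit in (c) does not depend on the real data. If $\theta(p_0)=0$, then $\liminf_t\mathrm{TV}(p_t,p_0)\ge2\Phi(D/2)-1$, which is arbitrarily close to one for large $D$. Theorems 2 and 3 together give the criterion.

**Corollary 1.** *Every class obeying an envelope $\bar H$ resists collapse if and only if $\int_0^1\log\bar H(\rho^2)\,d\rho<\infty$.*

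For instance, an entropy bound equal to $\exp\{u^{-1/2}\log^{-b}(1/u)\}$ near zero rules out collapse exactly when $b>1$.

## 4 Examples

### 4.1 Parametric Models

Let $\mathcal P_\rho=\{q\in\mathcal P:h(q,p_0)\le\rho\}$.

**Proposition 1.** *Suppose that, for some $d\ge1$ and $A\ge e$, $H(u,\mathcal P_\rho)\le d\log(A\rho/u)$ whenever $0<u\le\rho$. Under $\gamma$-monotone training, with probability at least $1-4e^{-x}$,*
$$\sup_{t\ge1}h(p_t,p_0)\le C\sqrt{\frac{d\log A+x+\gamma}{n}} .$$

**Example 1** (Lipschitz families). Let $\mathcal P=\{q_\theta:\theta\in\Theta\subseteq\mathbb R^d\}$ and $p_t=q_{\theta_t}$. Suppose that, for some $g\in L^2(\mu)$ and $c>0$,
$$|\sqrt{q_\theta}-\sqrt{q_{\theta'}}|\le g\,|\theta-\theta'|,\qquad h(q_\theta,p_0)\ge c\,|\theta-\theta_0|.\tag{6}$$
Covering a Euclidean ball shows that Proposition 1 applies with $A=e+4\|g\|/c$. Hence $\sup_t|\theta_t-\theta_0|=O_{\mathbb P}(n^{-1/2})$.

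The assumptions of Barzilai and Shamir (2025) imply (6) on the closed ball where they are imposed. The bounded Hessian gives $|\nabla\sqrt{q_\theta}|\le c'\sqrt{p_0}\,e^{c'|\dot\ell|}$, where $\dot\ell$ is the score at $\theta_0$, and this bound is in $L^2$ because $\dot\ell$ is sub-Gaussian. The second inequality follows from nonsingular information, identifiability and compactness. For the MLE over that ball, their rate therefore holds for all generations simultaneously.

**Example 2** (A nonregular family). The uniform laws on $[\theta,\theta+1]$, $\theta\in[0,1]$, have $h^2=2|\theta-\theta'|$ and satisfy Proposition 1 with $d=2$. Thus $\sup_t|\theta_t-\theta_0|=O_{\mathbb P}(1/n)$.

The tail bound (3) also removes the fixed horizon from the $\pi^2/6$ law.

**Proposition 2.** *Assume (6), and let the model be differentiable in quadratic mean at the interior point $\theta_0$, with score $\dot\ell$ and nonsingular information $\mathcal I$. Suppose that, on i.i.d. data, the MLE has the usual expansion*
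$$\sqrt k(\hat\theta_k-\theta_0)=\mathcal I^{-1}k^{-1/2}\sum_{i\le k}\dot\ell(X_i)+o_{\mathbb P}(1).$$
*Then, for iterated maximum likelihood with $N_t=tn$ and any sequence $T_n\to\infty$,*
$$\sqrt n(\theta_{T_n}-\theta_0)\xrightarrow{d}\mathrm N\big(0,\tfrac{\pi^2}{6}\mathcal I^{-1}\big).$$

### 4.2 Neural and Nonparametric Models

**Example 3** (Neural networks). Let $\theta$ range over a ball of radius $R$ in $\mathbb R^d$, and let $\theta\mapsto\log q_\theta(y)$ be $L$-Lipschitz for every $y$. This includes autoregressive softmax networks with bounded weights and locally Lipschitz layers, on strings of bounded length over a finite alphabet. A $u/(2L)$-net gives $H(u,\mathcal P)\le d\log(1+4LR/u)$ for $u\le1$. Therefore (4) holds with
$$S_n(\mathcal P)\le C\sqrt{d\log(e+LRn)/n}.$$
The parameters need not be identifiable. After the first fit, training only has to avoid increasing the loss on the current corpus.

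**Example 4** (Nonparametric classes). If $H(u,\mathcal P)\lesssim u^{-a}$, then $S_n\lesssim n^{-1/(2+a)}$ for $0<a<2$, and $S_n\lesssim n^{-1/(2a)}$ for $a>2$. Uniformly bounded decreasing densities on $[0,1]$ have $a=1$. Densities on $[0,1]^m$ whose square roots lie in a Hölder ball of order $\beta>m/2$ have $a=m/\beta$ (van der Vaart and Wellner, 1996, Section 2.7). The minimax rates $n^{-1/3}$ and $n^{-\beta/(2\beta+m)}$ are thus attained by all generations at once.

### 4.3 Predictive Resampling

With $N_{t+1}=N_t+1$, the training loop is predictive resampling from a plug-in MLE. Cui and Walker (2024) prove its convergence for univariate log-concave densities under a compactness assumption. The next result needs no shape constraint and no assumption on how the observed data arose.

**Proposition 3.** *Assume (5). Fix arbitrary data $x_{1:n}$ with positive likelihood under some member of $\mathcal P$, and let every $p_t$, $t\ge1$, be an exact MLE. Then $p_t$ converges a.s. in Hellinger distance, and the resampled sequence is asymptotically exchangeable.*

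## 5 Discussion

When data accumulate, likelihood training pays one estimation error for each doubling of the corpus. Theorem 1 shows that it pays no more. Theorem 3 shows that these errors can all point in the same direction, so that their summability is the right condition.

Corollary 1 is necessary and sufficient among entropy bounds. It does not classify individual classes, and a particular class violating (5) may still resist collapse. Our error bounds also assume $p_0\in\mathcal P$, and they concern the Hellinger distance, which does not control the Kullback–Leibler divergence without tail assumptions.

Inequality (2) requires each batch to be sampled from the current model. It can fail under tempered sampling, curation, or the arrival of fresh real data. It would be of interest to express the effect of these operations as further defects in (1).

## Appendix A: Background and Auxiliary Results

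We use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $e^y$ with probability at most $e^{-y}$.

The following lemma is a sequential form of the likelihood ratio inequality of Wong and Shen (1995). Bracketing for martingales goes back to van de Geer (1995); see also van Handel (2011). We give a full proof of the form needed.

**Lemma 1.** *Let $(X_i)$ be adapted, with conditional densities $f_i$ given $\mathcal F_{i-1}$. Let $\varepsilon$ be admissible for $(K,\mathcal Q)$, and let $x>0$. With probability at least $1-2e^{-x}$, for all $k\le K$ and $q\in\mathcal Q$,*
$$\sum_{i\le k}\log\frac q{f_i}(X_i)\le-\frac12\sum_{i\le k}h^2(q,f_i)+C(K\varepsilon^2+x).$$

*Proof.* Put $u_l=2^{-l}\varepsilon$ and $H_l=H(u_l,\mathcal Q)$. Let $L\ge0$ be the least integer with $u_L\le\varepsilon^2$, so that $u_L>\varepsilon^2/2$. Since $u_l\sqrt{H_l}\le2\int_{u_l/2}^{u_l}\sqrt{H(u,\mathcal Q)}\,du$, admissibility gives
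$$\sum_{l=0}^Lu_l\sqrt{H_l}\le2\sqrt K\varepsilon^2,\qquad\text{and in particular }H_0\le4K\varepsilon^2.\tag{7}$$

For each $l$, fix a minimal cover by $u_l$-brackets, and assign to each $q$ a bracket containing it. Let $v_l$ be the minimum of the upper functions assigned to $q$ at levels $0,\dots,l$. Then
$$\sqrt q\le v_L\le\dots\le v_0,\qquad\|v_l-\sqrt q\|\le u_l.$$
As $q$ varies, $(v_0,\dots,v_l)$ takes at most $e^{G_l}$ values, where $G_l=H_0+\dots+H_l$.

Write $b_i=\sqrt{f_i}$ and $\mathbb E_i=\mathbb E(\cdot\mid\mathcal F_{i-1})$. For $0\le v\in L^2(\mu)$, define
$$\psi_i(v)=\log\frac{v+b_i}{2b_i}(X_i).$$
This is increasing in $v$. By the arithmetic–geometric mean inequality, $\log(q/f_i)(X_i)\le4\psi_i(\sqrt q)\le4\psi_i(v_L)$. Also $e^{|\psi_i(v)-\psi_i(v')|}-1\le(|v-v'|/b_i)(X_i)$, so
$$\mathbb E_i\big(e^{|\psi_i(v)-\psi_i(v')|}-1\big)^2\le\|v-v'\|^2.\tag{8}$$
With $Y_i=\psi_i(v_0)$ and $D_{l,i}=\psi_i(v_{l-1})-\psi_i(v_l)\ge0$, we have
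$$\psi_i(v_L)=\mathbb E_i\psi_i(v_L)+(Y_i-\mathbb E_iY_i)+\sum_{l=1}^L(\mathbb E_iD_{l,i}-D_{l,i}).$$
We bound the three terms in turn.

*The mean.* Since $y\le e^y-1$ and $\int\sqrt q\,b_i\,d\mu=1-h^2(q,f_i)/2$,
$$\mathbb E_i\psi_i(v_L)\le\frac12\Big(\int v_Lb_i\,d\mu-1\Big)\le-\frac14h^2(q,f_i)+\frac{\varepsilon^2}2.\tag{9}$$

*The coarsest level.* For $0<\lambda\le1$, we have $e^{\lambda y}\le1+\lambda y+\lambda^2(e^{|y|}-1)^2/2$. Take $\lambda=1/8$ and use (8) with $v'=b_i$, noting that $\psi_i(b_i)=0$. It follows that
$$\exp\sum_{i\le k}\Big\{\frac{Y_i-\mathbb E_iY_i}{8}-\frac{\|v_0-b_i\|^2}{128}\Big\}$$
is a supermartingale. Apply Ville's inequality to each possible $v_0$, and use $\|v_0-b_i\|^2\le2h^2(q,f_i)+2\varepsilon^2$. Outside an event of probability $e^{-x}$, for all $q$ and $k\le K$,
$$\sum_{i\le k}(Y_i-\mathbb E_iY_i)\le\frac18\sum_{i\le k}h^2(q,f_i)+\frac{K\varepsilon^2}8+8(H_0+x).\tag{10}$$

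*The increments.* By (8), $\mathbb E_iD_{l,i}^2\le u_{l-1}^2$. Since $D_{l,i}\ge0$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
$$\mathbb E_i\exp\{\lambda(\mathbb E_iD_{l,i}-D_{l,i})\}\le\exp(\lambda^2u_{l-1}^2/2)\quad\text{for all }\lambda>0.$$
Apply Ville's inequality with the optimal $\lambda$ to each of the at most $e^{G_l}$ pairs $(v_{l-1},v_l)$. Outside an event of probability $e^{-x-l}$, for all $q$ and $k\le K$,
$$\sum_{i\le k}(\mathbb E_iD_{l,i}-D_{l,i})\le u_{l-1}\sqrt{2K(G_l+x+l)}.$$
These exceptional probabilities sum to less than $e^{-x}$. By $\sqrt{G_l}\le\sum_{m\le l}\sqrt{H_m}$, the bound (7) and $K\varepsilon^2\ge1$, the right-hand sides sum to at most
$$\sqrt{2K}\big(8\sqrt K\varepsilon^2+2\varepsilon\sqrt x+4\varepsilon\big)\le C(K\varepsilon^2+x).\tag{11}$$

Sum (9) over $i\le k$, add (10) and (11), and multiply by $4$. ∎

## Appendix B: Proofs

### B.1 Proofs of Theorems 1 and 2

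*Proof of Theorem 1.* For each $j\ge0$, apply Lemma 1 with $K=2^jn$, with $x+j$ in place of $x$, and with an admissible $\varepsilon\le2\varepsilon_K(\mathcal Q)$. The total exceptional probability is at most $2\sum_je^{-x-j}\le4e^{-x}$. We work outside this event.

For $s\ge1$, let $j(s)$ be the least $j\ge0$ with $N_s\le2^jn$. Then $N_s>2^{j(s)-1}n$. If $p_s\in\mathcal Q$, take $q=p_s$ and $k=N_s$ in Lemma 1. Combined with (2), this gives
$$\delta_s\le Cr_{j(s)}.\tag{12}$$
If no admissible number exists at level $j(s)$, then $r_{j(s)}\ge1$ and (12) is trivial.

The indices $s$ with $j(s)=j$ are consecutive. The last of them has $w_s\le1$. The others satisfy $w_s\le\log(N_{s+1}/N_s)$, and these logarithms add up to at most $\log2$. Hence $\sum_{s:j(s)=j}w_s\le2$. Together with (12), this proves the bound on $\sum_s\xi_s$ in (3).

Next, let $B_s=N_s^{-1}\sum_{i\le N_s}\sqrt{f_i}$. By convexity, $\|\sqrt{p_s}-B_s\|\le\delta_s$. Since $B_{s+1}-B_s=w_s(\sqrt{p_s}-B_s)$, we also have $\|B_{s+1}-B_s\|\le\xi_s$. For $T\ge1$, therefore,
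$$h(p_t,p_T)\le\delta_t+\delta_T+\sum_{s=T}^{t-1}\xi_s.$$
For $T=0<t$, the same inequality holds without $\delta_T$, because $B_1=\sqrt{p_0}$. This proves (3).

Finally, $\varepsilon_n\ge n^{-1/2}$ gives $\sum_jr_j\le C\big(S_n(\mathcal Q)+\sqrt{(x+\gamma)/n}\big)$, and (4) follows. ∎

*Proof of Theorem 2.* A number $\rho\in(0,1]$ is admissible for $(K,\mathcal P)$ as soon as $K\ge\rho^{-2}(1+H(\rho^2/4,\mathcal P))$. Hence
$$S_1(\mathcal P)=\int_0^1\#\{j\ge0:\varepsilon_{2^j}>\rho\}\,d\rho\le\int_0^1\Big(1+\log_2\frac{1+H(\rho^2/4,\mathcal P)}{\rho^2}\Big)d\rho,$$
which is finite by (5). By monotonicity, $S_n(\mathcal P)\le\sum_{j\ge\lfloor\log_2n\rfloor}\varepsilon_{2^j}\to0$. So $\mathcal P$ resists collapse by (4).

Now fix $n$ and take $\mathcal Q=\mathcal P$ in (3). Integrating the tail bound in $x$ gives $\mathbb E\sum_t\xi_t<\infty$. The right side of (3) tends to zero as $T\to\infty$, so $(\sqrt{p_t})$ is Cauchy in $L^2(\mu)$ with probability at least $1-4e^{-x}$. As $x$ is arbitrary, this holds a.s. The limit is nonnegative and has norm one, so it equals $\sqrt{p_\infty}$ for a density $p_\infty$.

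By successive maximal couplings, the law of $X_{k+1:k+m}$ is within total variation distance $\sum_{i\le m}\mathbb E\,\mathrm{TV}(f_{k+i},f_{k+1})$ of the mixture $\mathbb E f_{k+1}^{\otimes m}$. As $k\to\infty$, this distance vanishes and the mixture tends to $\mathbb Ep_\infty^{\otimes m}$, both by bounded convergence. This proves asymptotic exchangeability. ∎

### B.2 Proof of Theorem 3

As in the examples of Barzilai and Shamir (2025), the ability to overfit is tied to the value of a parameter. Here, raising $\theta$ by about $2^{-r}$ allows a finer perturbation of amplitude $4^{-r}$, whose gain in likelihood pays for the move.

*Step 1: a moving threshold.* Put
$$s_r=2^{-r},\qquad\eta_r=s_r^2,\qquad K_r=\bar H(4^{1-r})^{1/2}\ge16^{r-1}.$$
The sequence $(K_r)_{r\ge1}$ is nondecreasing. By monotonicity of $\bar H$, the divergence of the integral gives $\sum_rs_r\log K_r=\infty$. Exchanging the order of summation,
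$$\sum_{r\ge2}s_r\log(K_r/K_{r-1})=\infty.\tag{13}$$

Set $c_2=-1$. For $r\ge2$, let
$$c_r'=c_r+\frac{s_r}{40}\log\frac{K_r}{K_{r-1}},\qquad c_{r+1}=\begin{cases}c_r'&\text{if }c_r'<D,\\-1&\text{otherwise.}\end{cases}$$
In the second case, call $r$ a *reset*. By (13), there are infinitely many resets.

A real number $k>K_1$ is in *stage* $r$ if $K_{r-1}<k\le K_r$. For such $k$, put
$$z(k)=c_r+\frac{s_r}{40}\log\frac k{K_{r-1}} .$$
At a reset, $z(K_r)\ge D$. The function $z$ has only downward jumps, and its slope in $\log k$ is nonincreasing. Hence, if $k$ is in stage $r$ and $k'\ge k$,
$$z(k')\le z(k)+\frac{s_r}{40}\log\frac{k'}k.\tag{14}$$

*Step 2: the class.* Let $M_r(\theta)$ be the largest number in $\{1,2,4,\dots\}$ not exceeding
$$\max\Big\{1,\ \min\big\{32K_r,\ K_{r-1}e^{40(\theta-c_r)/s_r-15}\big\}\Big\}.$$
It is nondecreasing and right-continuous in $\theta$. Since $e^5>64$, for $k\ge64$ in stage $r$ we have
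$$M_r\big(z(k)+s_r/4\big)\le k/64,\qquad M_r\big(z(k)+s_r/2\big)\ge16k.\tag{15}$$

Let $E=\mathbb R\times[0,1)^{\{2,3,\dots\}}$, and let $\mu$ be the product of the Lebesgue measures. With $\phi$ the standard normal density and $|A|$ the length of $A$, let $\mathcal P$ consist of the densities
$$p(y,w)=\phi(y-\theta)\prod_{r\ge2}\big\{1+\eta_r(\mathbb 1_{A_r}(w_r)-|A_r|)\big\}.$$
Here $\theta\in[0,D]$, and $A_r$ is any union of cells of the partition of $[0,1)$ into $M_r(\theta)$ equal intervals. The product converges uniformly and each factor integrates to one, so (a) holds.

*Step 3: entropy.* Fix $R\ge2$ and put $\sigma=\sum_{r>R}\eta_r=4^{-R}/3$. The square root of the product over $r>R$ lies in $[1-\sigma,1+\sigma]$. The product $\pi$ over $r\le R$ has at most $2^{32RK_R}$ possible values. The Gaussian factor is covered by at most $C_D4^R$ brackets $[v^-,v^+]$ of size $\sigma/2$, where $C_D$ depends only on $D$.

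The brackets $[(1-\sigma)v^-\sqrt\pi,\ (1+\sigma)v^+\sqrt\pi]$ then cover $\mathcal P$ and have size at most $3\sigma=4^{-R}$. For large $R$ and $4^{-R}\le u\le4^{1-R}$, this gives
$$H(u,\mathcal P)\le32RK_R+\log(C_D4^R)\le K_R^2\le\bar H(u).$$
So $\mathcal P$ obeys $\bar H$.

*Step 4: the profile likelihood.* Consider a sample $(Y_i,W_i)_{i\le k}$, and let $\bar Y$ be the mean of the $Y_i$. Up to a constant, the log-likelihood maximized over the sets $A_r$ is
$$\Lambda(\theta)=-\frac k2(\theta-\bar Y)^2+\sum_{r\ge2}V_r(\theta),$$
where
$$V_r(\theta)=\max_{A_r}\sum_{i\le k}\log\big\{1+\eta_r(\mathbb 1_{A_r}(W_{i,r})-|A_r|)\big\}.$$
The partitions are nested, so each $V_r$ is nondecreasing and right-continuous, with $0\le V_r\le k\eta_r$. Thus $\Lambda$ is upper semicontinuous on $[0,D]$, and the MLE exists. Finite entropy gives $\varepsilon_k(\mathcal P)\to0$, so Lemma 1 with $f_i=p_0$ proves (b).

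Because the $V_r$ are nondecreasing, every maximizer satisfies
$$\hat\theta\ge\min(\bar Y,D).\tag{16}$$

*Step 5: two almost sure bounds.* Now run the loop. Write $\theta_t=\theta(p_t)$ and $m_t=(\theta_0+\dots+\theta_{t-1})/t$. Let $k=tn$, and let $r$ be its stage.

The variables $Y_i$ minus their conditional means are i.i.d. standard normal, and $k>16^{r-2}$. Hence, a.s. for all large $t$,
$$|\bar Y-m_t|\le k^{-1/3}\le s_r/4.\tag{17}$$

For a fixed set $A$, the conditional probability that $W_{i,r}\in A$ is at most $|A|+\eta_r\le|A|+1/8$. By the Azuma–Hoeffding inequality, $\sum_{i\le k}(\mathbb 1_A(W_{i,r})-|A|)$ exceeds $k/4$ with probability at most $e^{-k/32}$. By (15), at most $2^{k/64}$ sets $A_r$ are available for $\theta\le z(k)+s_r/4$. A union bound, the Borel–Cantelli lemma and $\log(1+y)\le y$ show that, a.s. for all large $t$,
$$V_r(\theta)\le k\eta_r/4\quad\text{for }\theta\le z(k)+s_r/4.\tag{18}$$

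If instead $\theta\ge z(k)+s_r/2$, take $A_r$ to be the union of the occupied cells. Then $|A_r|\le1/16$ by (15), so
$$V_r(\theta)\ge k\log(1+15\eta_r/16)\ge3k\eta_r/4.\tag{19}$$
From now on, $t$ is large enough for (17) and (18) to hold.

*Step 6: the threshold pushes the mean.* We claim that
$$m_t\ge z(tn)\ \text{ and }\ z(tn)+s_r/2\le D\quad\Longrightarrow\quad m_{t+1}\ge z((t+1)n).\tag{20}$$
Put $a=z(k)+s_r/4$ and $b=z(k)+s_r/2$. We first show that $\theta_t>a$. This is clear if $a<0$, and it follows from (16) if $\bar Y\ge b$. Otherwise $b\in[0,D]$, and $0<b-\bar Y\le3s_r/4$ by (17). For every $\theta\in[0,a]$, the bounds (18) and (19), with monotonicity of the other $V_{r'}$, give
$$\Lambda(b)-\Lambda(\theta)\ge\frac{k\eta_r}2-\frac k2\Big(\frac{3s_r}4\Big)^2>0.$$
So $\theta_t>a$ in all cases. By (14),
$$m_{t+1}=\frac{tm_t+\theta_t}{t+1}\ge z(k)+\frac{s_r}{4(t+1)}\ge z(k)+\frac{s_r}{40}\log\Big(1+\frac1t\Big)\ge z((t+1)n),$$
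which proves (20).

*Step 7: the limit.* By (16) and (17), $\theta_t\ge m_t-(tn)^{-1/3}$. Hence $m_{t+1}\ge m_t-(tn)^{-1/3}/(t+1)$. These defects are summable and $m_t\in[0,D]$, so $m_t$ converges.

Suppose that the limit is less than $D$. Then, for some $c>0$ and all large $t$, we have $m_t\le D-c$ and $s_r<c$. Take a large reset $r_0$, and the first $t$ with $tn>K_{r_0}$. Since $tn\le2K_{r_0}$,
$$z(tn)\le-1+(\log2)/40<0\le m_t .$$
Whenever $z(tn)\le m_t$, we also have $z(tn)+s_r/2\le D$. So (20) applies inductively, and $z(tn)\le m_t\le D-c$ for all later $t$.

For a sufficiently late reset $r_1$, take $t=\lfloor K_{r_1}/n\rfloor$ in (14). This gives
$$D\le z(K_{r_1})\le D-c+c(\log2)/40,$$
a contradiction. Therefore $m_t\to D$. Since $m_t-(tn)^{-1/3}\le\theta_t\le D$, we conclude that $\theta_t\to D$ a.s. ∎

### B.3 Proofs of Section 4

*Proof of Proposition 1.* For every $u>0$, we have $H(u,\mathcal P_\rho)\le d\log(A(1+\rho/u))$. For $u\le\varepsilon$, we have $1+\rho/u\le(\varepsilon/u)(1+\rho/\varepsilon)$. Hence
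$$\int_0^\varepsilon\sqrt{H(u,\mathcal P_\rho)}\,du\le2\varepsilon\sqrt{d\log(A(1+\rho/\varepsilon))}.$$
It follows that $\varepsilon=2\{(d/K)\log(A(1+\rho\sqrt{K/d}))\}^{1/2}$ is admissible whenever it is at most one. In all cases, $\log(1+y)\le y$ gives
$$\varepsilon_K(\mathcal P_\rho)\le2\sqrt{\frac{d\log A}K}+2\sqrt\rho\,\Big(\frac dK\Big)^{1/4}.\tag{21}$$

Let $\sigma^2=(d\log A+x+\gamma)/n$. For each $l\ge1$, apply Theorem 1 to $\mathcal P_{2^l\sigma}$, with $x+l$ in place of $x$. The total exceptional probability is at most $4e^{-x}$. Outside this event, suppose that $\max_{s\le t}h(p_s,p_0)\in(2^{l-1}\sigma,2^l\sigma]$ for some $t$ and some $l\ge1$. Then (3) and (21) give $2^{l-1}\le C(1+2^{l/2}+\sqrt l)$. So $l$ is bounded by a universal constant. ∎

*Proof of Proposition 2.* Put $U_t=\sqrt n(\theta_t-\theta_0)$ and $\Delta_t=n^{-1/2}\sum_{tn<i\le(t+1)n}\dot\ell(X_i)$. For fixed $T$, we follow the contiguity argument of Dey and Donoho (2024).

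Under the i.i.d. law $p_0^{\otimes Tn}$, the vectors $\Delta_0,\dots,\Delta_{T-1}$ are asymptotically independent $\mathrm N(0,\mathcal I)$, and
$$U_t=\mathcal I^{-1}(\Delta_0+\dots+\Delta_{t-1})/t+o_{\mathbb P}(1),\qquad1\le t\le T.$$
Apply local asymptotic normality (van der Vaart, 1998, Theorem 7.2) to each batch, conditionally on the earlier ones. The log-likelihood ratio of the actual law to the i.i.d. law is then
$$\sum_{t<T}\big(U_t^\top\Delta_t-\tfrac12U_t^\top\mathcal IU_t\big)+o_{\mathbb P}(1).$$
The exponential of its limit has mean one, because each $U_t$ depends only on earlier batches. By Le Cam's first and third lemmas (van der Vaart, 1998, Lemma 6.4 and Theorem 6.6), the limit under the actual law satisfies $\Delta_t=\mathcal IU_t+\mathcal I^{1/2}Z_t$, with $Z_t$ i.i.d. standard normal. In this limit, $U_{t+1}=U_t+\mathcal I^{-1/2}Z_t/(t+1)$, and so
$$U_T\xrightarrow{d}\mathrm N\Big(0,\ \mathcal I^{-1}\sum_{t=1}^Tt^{-2}\Big).$$

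It remains to control later generations. Fix $a>0$. By Proposition 1 and Theorem 1, there are $M$ and $x$, independent of $n$, such that with probability at least $1-a$ all $p_t$ lie in $\mathcal P_{M/\sqrt n}$ and (3) holds for this class. On this event, $|U_t|\le M/c$ for all $t$, and (21) gives
$$\sup_{t\ge T}\sqrt n\,h(p_t,p_T)\le C'T^{-1/4},$$
with $C'$ independent of $n$ and $T$. By differentiability in quadratic mean,
$$\sqrt n\,h(p_t,p_T)=\tfrac12|\mathcal I^{1/2}(U_t-U_T)|+o(1),$$
uniformly on this event. Take $t=T_n$, and let $n\to\infty$, then $T\to\infty$, then $a\to0$. ∎

*Proof of Proposition 3.* Since each $p_s$ is an exact maximizer, for $t\ge2$,
$$\sum_{n<i\le N_t}\log\frac{p_t}{f_i}(X_i)=\sum_{s=2}^t\{\ell_s(p_s)-\ell_s(p_{s-1})\}+\{\ell_1(p_1)-\ell_1(p_t)\}\ge0.$$
This is (2) with $\gamma=0$ for the sequence $(X_{n+i})_{i\ge1}$, with $p_1$ in the role of the true density and corpus sizes $N_{t+1}-n$. Theorem 2 applies to that sequence. ∎
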